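\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}

\title[The sharp threshold for squares of conjugacy classes]{The Sharp Threshold in the Robust Thompson's Conjecture for Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $n\ge 54$ and the elements of a conjugacy class $C$ of $A_n$ have at most $\lceil n/4\rceil+1$ cycles, then $A_n\setminus\{1\}\subseteq C^2$. The bound on the number of cycles is best possible for every such $n$. Consequently, the condition $|C|\ge |A_n|^{1-\epsilon}$ forces this covering for all large $n$ if and only if $\epsilon<1/4$, and forces it for all $n\ge5$ if $\epsilon=1/50$. This solves two problems of Keller, Lifshitz, Marmor and Sheinfeld, and answers a 1972 question of Bertram for $n\ge54$. Our proof glues the required factorizations together from a short list of factorizations on at most twelve points.
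\end{abstract}

\maketitle

\section{Introduction}

If $C$ is a nontrivial conjugacy class of a non-abelian finite simple group $G$, then some power of $C$ equals $G$, and the least exponent with this property is the \emph{covering number} of $C$. Thompson's conjecture is the statement that the value $2$ is attained in every such $G$. In alternating groups it is attained by a great many classes, and recognizing them is an old problem. Gleason noticed that two $n$-cycles suffice to write any even permutation. In 1972, Bertram~\cite{Ber72} proved that for $n\ge5$, two $\ell$-cycles suffice exactly when $\ell\ge\lfloor 3n/4\rfloor$, and asked whether $(\sigma^{S_n})^2=A_n$ for every $\sigma$ that contains a cycle this long. Kishnani and Kundu~\cite{KK26} recently confirmed this when the other cycles of $\sigma$ have length at most $2$.

Larsen and Shalev used character estimates to treat arbitrary cycle types. They proved that $(\sigma^{S_n})^2=A_n$ for large $n$ when $\sigma$ has at most $n^{1/128}$ cycles~\cite{LS09}, and then when it has at most $n^{1/4-\epsilon}$ cycles~\cite{LS08}. Shalev~\cite[Conjecture~10.3]{Sha09} went on to conjecture a robust form of Thompson's conjecture: for some absolute $\epsilon>0$, the square of every class of size at least $|G|^{1-\epsilon}$ contains $G\setminus\{1\}$. This fails in classical groups (see~\cite{She26}). In $A_n$, the admissible number of cycles was raised to $n^{2/5-\epsilon}$ by Keller, Lifshitz and Sheinfeld~\cite{KLS24}, and Dona~\cite{Don25} showed that the product of two classes of size at least $|A_n|^{1-\epsilon}$ contains every other class of such a size. Finally, Keller, Lifshitz, Marmor and Sheinfeld~\cite{KLMS26} proved Shalev's conjecture for all sufficiently large alternating groups, with a small unspecified $\epsilon$. They pointed out that Bertram's theorem gives $\epsilon\le1/4$, and left two questions open.

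\begin{prob}[\cite{KLMS26}]\label{prob}
Determine how large $\epsilon$ can be in the statement that $|C|\ge|A_n|^{1-\epsilon}$ implies $A_n\setminus\{1\}\subseteq C^2$. Prove this statement for all $n$, with an explicit $\epsilon$.
\end{prob}

\subsection*{Our results}

We determine exactly how many cycles can be allowed. Fixed points are counted as cycles throughout.

\begin{thm}\label{thm:main}
Let $n\ge54$, and let $\sigma\in S_n$ have at most $\lceil n/4\rceil+1$ cycles. Then $(\sigma^{S_n})^2=A_n$. If $\sigma\in A_n$, then also $A_n\setminus\{1\}\subseteq(\sigma^{A_n})^2$.
\end{thm}

An $\ell$-cycle has $n-\ell+1$ cycles, so by Bertram's theorem the conclusion fails for some permutation with any prescribed larger number of cycles. A permutation containing a cycle of length at least $\lfloor3n/4\rfloor$ satisfies the hypothesis, so Bertram's question has a positive answer for $n\ge54$. The theorem also solves both parts of Problem~\ref{prob}.

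\begin{cor}\label{cor:size}
Consider the statement that every conjugacy class $C$ of $A_n$ with $|C|\ge|A_n|^{1-\epsilon}$ satisfies $A_n\setminus\{1\}\subseteq C^2$.
\begin{enumerate}
\item For each $\epsilon<1/4$, it is true for all sufficiently large $n$.
\item For $\epsilon=1/4$, it is false for all sufficiently large $n$.
\item For $\epsilon=1/50$, it is true for all $n\ge5$.
\end{enumerate}
\end{cor}

Bertram's examples have many fixed points. When there are none, the threshold moves from $n/4$ to $n/3$.

\begin{thm}\label{thm:der}
Let $\sigma\in S_n$ have no fixed points and at most $n/3-3$ cycles. Then $(\sigma^{S_n})^2=A_n$. If $\sigma\in A_n$ and $n\ge54$, then also $A_n\setminus\{1\}\subseteq(\sigma^{A_n})^2$.
\end{thm}

This is sharp up to the additive constant. Indeed, let $n\equiv9\pmod{12}$. If two permutations of type $3^{n/3}$ have an involution as their product, they generate a copy of $A_4$ in which the elements of order $3$ act freely. The orbits then have sizes $12$, $6$ or $3$, and the involution fixes $0$, $2$ or $3$ points in them, respectively. So the even involutions with exactly one fixed point are not covered.

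For $n=21$, the same example has $\lceil n/4\rceil+1$ cycles. Thus Theorem~\ref{thm:main} needs some lower bound on $n$. We do not decide whether it holds for $22\le n\le53$, and we have not tried to optimize the constant $1/50$.

\subsection*{The techniques used in the proof}
We have to find $\alpha,\beta$ of a given cycle type $\lambda$ such that $\alpha\beta^{-1}$ has a given even cycle type $\mu$. We start from a disjoint union of very small solutions and apply two operations.

\subsubsection*{Merging and splicing}
The first operation unites two cycles of $\alpha$ and two cycles of $\beta$, and does not change $\alpha\beta^{-1}$. It allows us to cut the parts of $\lambda$ into segments of length at most $5$. The second operation unites cycles of $\alpha\beta^{-1}$, and does not change the types of $\alpha$ and $\beta$. It allows us to build the cycles of $\mu$ out of pieces of sizes $2$, $4$ and $6$. What is left is a bin-packing problem.

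\subsubsection*{Packing without waste}
Each fixed point of $\alpha$ occupies a piece together with three further points, which is where the fraction $1/4$ comes from. The other odd cycles of $\alpha$ naturally give pieces of size $6$, and packing these wastes too much space. The key observation is that two pieces of size $6$ can be traded for a factorization on twelve points, coming from the tetrahedron, which acts as \emph{three independent pieces of size $4$}. This removes the waste.

\subsubsection*{Relation to previous work}
Both operations have precedents. Merging is the concatenation of cycles used by Bertram~\cite{Ber72}, and gluing by transpositions is also central in~\cite{Don25}. A special case of splicing appears in Larsen and Tiep~\cite[Section~3]{LT23}, where targets with many fixed points are handled by a packing argument, and where split classes are treated, as here, through pairs of factorizations of opposite signs. Similar moves on dessins d'enfants are common in work on the Hurwitz existence problem (see, e.g.,~\cite{BP23}). The tetrahedral factorization itself is classical, and is a case of the cancellation lemma~\cite[Lemma~6.3]{KLS24}. For sufficiently large $n$, the case of split classes is~\cite[Theorem~3]{LT23}; we reprove it in order to get an explicit range. We use neither character bounds nor hypercontractivity.

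\subsection*{Organization of the paper}
Section~\ref{sec:defs} contains the two results that we quote, the two operations, and the small factorizations. In Section~\ref{sec:bins} we prove the packing lemmas. In Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:der} and Corollary~\ref{cor:size}.

\section{Definitions and Previous Results}\label{sec:defs}

\subsubsection*{Notations}
Permutations are multiplied from right to left. The \emph{type} of a permutation is the partition formed by its cycle lengths, and a partition is \emph{even} if it is the type of an even permutation. For the partition called $\lambda$, we write $x$ for the number of parts equal to $1$, $o$ for the number of odd parts larger than $1$, $e$ for the number of even parts, and $c=x+o+e$.

\subsection{Cycles and split classes}
The following theorem is needed only for sharpness.

\begin{thm}[\cite{Ber72}]\label{thm:bertram}
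Let $n\ge5$ and $2\le\ell\le n$. Every element of $A_n$ is a product of two $\ell$-cycles if and only if $\ell\ge\lfloor3n/4\rfloor$.
\end{thm}

The even permutations of type $\lambda$ form one class of $A_n$, unless the parts of $\lambda$ are odd and distinct. In that case they form two classes $C,C'$, which are exchanged by conjugation with any odd permutation. We use one consequence of Frobenius' description of the characters of $A_n$.

\begin{thm}[{see \cite[Theorem~2.5.13]{JK81}}]\label{thm:frob}
For such $C,C'$, there are irreducible characters $\chi^+,\chi^-$ of $A_n$, exchanged by conjugation with any odd permutation, such that $\chi^+-\chi^-$ is a nonzero multiple of $1_C-1_{C'}$.
\end{thm}

\subsection{Templates}

\begin{defn}
A \emph{template} consists of two permutations $\alpha,\pi$ of a finite set and a set of fixed points of $\pi$, called \emph{anchors}, no two of which lie in the same cycle of $\alpha$. We put
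\[
\beta=\pi\alpha\pi^{-1},\qquad \tau=\alpha\beta^{-1}.
\]
The cycles of $\alpha$ are the \emph{blocks}, and the cycles of $\tau$ are the \emph{faces}. A block is \emph{anchored} if it contains an anchor. The \emph{sign} of the template is the sign of $\pi$.

A \emph{port} is a point $p$ that is not an anchor. Its first \emph{side} is the face containing $p$, and its second side is the face containing $\alpha(p)$. The port is \emph{one-sided} if these faces coincide, and \emph{two-sided} otherwise.
\end{defn}

A disjoint union of templates is a template. Recall that multiplying a permutation, on either side, by a transposition of two points from different cycles unites these two cycles and keeps the others.

\begin{lem}[Merging]\label{lem:merge}
Any two anchored blocks can be united into one anchored block without changing $\tau$, the sign, or the other blocks.
\end{lem}

\begin{proof}
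Let $\theta$ be the transposition of the two anchors. Replace $\alpha$ by $\alpha\theta$ and discard one of the two anchors. As $\theta$ commutes with $\pi$, this replaces $\beta$ by $\beta\theta$ and preserves $\alpha\beta^{-1}$.
\end{proof}

\begin{lem}[Splicing]\label{lem:splice}
Let $p,p'$ be ports such that $p'$ is two-sided and no side of $p'$ is a side of $p$. Replacing $\pi$ by $(p\ p')\pi$ preserves the blocks and the anchors, and reverses the sign. Its effect on the faces, viewed as sets, is to unite the first sides of $p$ and $p'$ and to unite their second sides.
\end{lem}

\begin{proof}
With $\theta=(p\ p')$, the new $\tau$ is
\[
\alpha\theta\beta^{-1}\theta=\big(\alpha(p)\ \ \alpha(p')\big)\,\tau\,(p\ p').
\]
The right factor unites the first sides. It does not touch the second side of $p'$, so $\alpha(p)$ and $\alpha(p')$ are still in different cycles, which the left factor unites.
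\end{proof}

We call this \emph{splicing $p'$ at $p$}. If $p$ is two-sided, it remains so, and each of its sides absorbs a side of $p'$. If $p$ is one-sided, its face absorbs both sides of $p'$. One-sided ports always remain one-sided.

\subsection{The small templates}
We specify a template by $\alpha$, $\beta$ and the anchors. In each case $\alpha$ and $\beta$ have the same type, each anchor lies in cycles of $\alpha$ and $\beta$ of equal length, and different anchors lie in different cycles of both. So there is a suitable $\pi$, and it is unique if all blocks are anchored. Names in square brackets list the lengths of the blocks.

For $0\le i,j\le k$, consider the template on $2k+2$ points with anchor $r$ and
\[
\alpha=(r\ u_1\cdots u_i\ p\ u_{i+1}\cdots u_k),\qquad
\beta=(r\ v_1\cdots v_j\ p\ v_{j+1}\cdots v_k).
\]
It has an anchored block of length $k+2$ and $k$ unanchored blocks of length $1$. Its two faces are $(p\ v_j\cdots v_1\ u_1\cdots u_i)$ and $(r\ v_k\cdots v_{j+1}\ u_{i+1}\cdots u_k)$. The port $p$ is two-sided, and all other ports are one-sided. Thus the two faces can be given any positive lengths with sum $2k+2$, and each face of length at least $2$ has a one-sided port. For $k=0,1,2$, we denote these templates by $[2]$, $[31]$ and $[411]$.

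The template $[1]$ is a single unanchored point, which is a one-sided port. A single anchored point is also a template. The remaining ones are listed below, with $\X,\Y,\Z$ standing for $10,11,12$.

{\footnotesize
\[
\begin{array}{c|l|l|l|l}
 & \alpha & \beta & \tau & \text{anchors}\\ \hline
{[3]} & (123) & (132) & (132) & 1\\
{[4]} & (1234) & (1243) & (143)(2) & 1\\
D & (123)(456) & (162)(354) & (135)(246) & 1,4\\
D' & (123)(456) & (126)(354) & (14635)(2) & 3,6\\
W & (123)(456) & (126)(345) & (14)(36)(2)(5) & 3,6\\
U & (123)(456)(78) & (16)(275)(348) & (14)(26)(37)(58) & 2,4\\
V & (18723)(456) & (15276)(348) & (14)(26)(37)(58) & 2,4\\
K & (123)(456)(798) & (147)(258)(396) & (19)(68)(27534) & 1,6,8\\
T & (123)(456) & (176)(2\X9) & (14)(27)(3\X) & 2,4,7,\Y\\
 & \quad(789)(\X\Y\Z) & \quad(34\Z)(58\Y) & \quad(5\Z)(68)(9\Y) &
\end{array}
\]
}

All blocks in the table are anchored, except for the block $(78)$ of $U$. We write $[33]$ for two anchored blocks of length $3$, to be realized as $D$ or $D'$. The following facts can be read off the table.
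\begin{itemize}
\item In $[3]$, the port $2$ is one-sided.
\item In $[4]$, the port $2$ is two-sided and the port $4$ is one-sided.
\item In $D$, the port $2$ is two-sided and the port $3$ is one-sided.
\item In $D'$, the ports $1$ and $2$ have sides of lengths $(5,1)$ and $(1,5)$, respectively, and the port $4$ is one-sided.
\end{itemize}
A \emph{leg} is a two-sided port together with its sides, provided that both have length $2$. The faces of $T$ are partitioned into three legs, at $1,5,\X$. The faces of $U$, and those of $V$, are partitioned into two legs, at $3$ and $5$. The template $K$ consists of a face of length $5$ and a leg at $9$.

Finally, let $H$ be obtained from $W$ by splicing one copy of $[2]$ at the port $2$ and another at the port $5$. It has anchored blocks of lengths $3,3,2,2$, and consists of a leg at $1$ and two further faces, of lengths $2$ and $4$.

\begin{lem}\label{lem:switch}
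Each of $[4]$, $D$, $W$ and $T$ has a second choice of anchors, one in every block, with the same $\alpha,\beta$ and the opposite sign. For both choices, $2$ and $4$ are ports of $[4]$, and $2$ is a port of $D$.
\end{lem}

\begin{proof}
Take the anchors $\{3\}$, $\{3,6\}$, $\{1,4\}$ and $\{1,4,9,\Y\}$, respectively. Then $\pi$ changes from $(34)$ to $(124)$, from $(2653)$ to $(15)(24)$, from $(14)(25)$ to $(36)$, and from $(19)(5\Z)(3\X86)$ to $(27)(36)(5\Z)(8\X)$.
\end{proof}

\section{Assembling faces of prescribed lengths}\label{sec:bins}

\begin{defn}
A \emph{piece} of size $2s$ is a two-sided port together with its sides, provided that both have length $s$.
\end{defn}

Legs are pieces of size $4$. The templates $[2]$, $[31]$ and $[411]$ can be used as pieces of sizes $2$, $4$ and $6$, and $[33]$ can be used as a piece of size $6$, namely $D$ with its port $2$. The pieces in our constructions have pairwise disjoint sides. Hence Lemma~\ref{lem:splice} applies to them one after another, even if several of them are legs of the same template.

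We distribute the required face lengths among \emph{bins} of three kinds. The \emph{size} of a bin is the sum of its lengths, and its \emph{room} is its size minus the total size of what has been put in it.

A \emph{balanced bin} consists of two equal lengths $(a,a)$. Any pieces of total size $2a$ fill it: splice all the others at the port of the first one.

An \emph{odd bin} consists of one odd length. We put a \emph{seed} in it, which is $[1]$ or $[3]$. Any pieces of the right total size then fill it: splice them all at the one-sided port of the seed.

An \emph{unbalanced bin} consists of two lengths $a<b$ of the same parity. It requires the following substitute for a seed.

\begin{defn}
A collection of templates and pieces of total size $2m$ is a \emph{base of width $w$} if $w\ge m-1$ and, for each $1\le i\le w$, it can be spliced into two faces of lengths $i$ and $2m-i$ that are the sides of a port, with a one-sided port on the face of length $2m-i$.
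\end{defn}

\begin{lem}\label{lem:base}
A base of width $w$, together with any pieces of size at most $2w$ each, fills every unbalanced bin whose size is their total size. Moreover, the following are bases of the indicated widths.
\[
\begin{array}{c|c|c|c|c|c|c}
[4] & [31] & [411] & [31]+[2] & [4]+[2]+[2] & [33]+[2] & [33]+[33]+[33]\\ \hline
1&2&4&3&3&4&9
\end{array}
\]
\end{lem}

\begin{proof}
Splicing a piece of size $2s$ at the one-sided port keeps $i$, while splicing it at the two-sided port replaces $i$ by $i+s$. So if $s\le w$, adding the piece gives a base of width $w+s$. After all pieces are added, we have a base of size $a+b$, whose width is at least $(a+b)/2-1\ge a$. This proves the first assertion.

The first three widths follow from Section~\ref{sec:defs}, and the next two follow by adding pieces. A single $[33]$, realized as $D'$ or $D$, gives $i\in\{1,3\}$. Adding $[2]$ gives $i\in\{1,2,3,4\}$. Adding another $[33]$ instead increases $i$ by any one of $0,1,3,5$: use the one-sided port for $0$, the template $D$ for $3$, and the appropriate two-sided port of $D'$ for $1$ or $5$. Finally, $\{1,3\}+\{0,1,3,5\}+\{0,1,3,5\}$ contains $1,\ldots,9$.
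\end{proof}

Two copies of $[33]$ have the same blocks as $T$, so we may trade them for three legs. This leads to the main packing lemma.

\begin{lem}\label{lem:pack}
Consider bins with even rooms, each of which can be completed by arbitrary pieces of sizes $2,4,6$. Suppose that we are given $y$ copies of $[2]$, $q$ pieces of size $4$ and $d$ copies of $[33]$, whose total size equals the total room. Then the bins can be filled, after trading some pairs of copies of $[33]$ for $T$, in each of the following cases.
\begin{enumerate}
\item All rooms are divisible by $4$, and $d$ is even.
\item No room equals $2$, we have $q\le y$, and either $d$ is even or some room exceeds $4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the number of rooms congruent to $2$ modulo $4$. Comparing total sizes gives $h\equiv y+d\pmod2$. In case (1), $y$ is therefore even. Trade all copies of $[33]$ for legs and group the copies of $[2]$ in pairs. Now everything comes in units of size $4$, which fill the bins.

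We reduce case (2) to case (1). Suppose first that $h=0$ and $d$ is odd. Then $y$ is odd and some room is at least $8$, so we put one $[33]$ and one $[2]$ there.

Otherwise, let $d'$ be the largest integer with $0\le d'\le\min(d,h)$ and $d'\equiv d\pmod 2$. We claim that $h-d'\le y$. If $d'=d$, this follows from $6h\le 2y+4q+6d\le6(y+d)$. If not, then either $d'=h$, or $d'=h-1$ and $y$ is odd. Now put a $[33]$ in $d'$ of the $h$ rooms, and a $[2]$ in each of the other $h-d'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Classes of the symmetric group}

The following proposition contains the assertions about $S_n$ in both theorems.

\begin{prop}\label{prop:main}
Let $\lambda,\mu$ be partitions of $n$, with $\mu$ even. Suppose that $n-3c\ge9$, and that $x\le o$ or $4c\le n+7$. Then there is a template with blocks of type $\lambda$ and faces of type $\mu$, in which every block of length at least $3$ is anchored.
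\end{prop}

\begin{proof}
We cut the parts of $\lambda$ into \emph{segments}, and construct a template with faces of type $\mu$ whose blocks have the lengths of the segments. All blocks will be anchored, except for some that represent entire parts of length $1$ or $2$. Lemma~\ref{lem:merge} then reassembles $\lambda$. We say that a $2$-segment forms a $[2]$, that a $3$-segment and a part $1$ form a $[31]$, and so on. Two $2$-segments \emph{of the same part} can be rejoined to form a $[4]$.

Segments of equal length are interchangeable, so only their numbers matter. At every stage, the total room equals the total size of the unused segments and legs. In particular, once everything other than $2$-segments has been placed, the $2$-segments are exactly enough for all the copies of $[2]$ that the bases and the remaining rooms require.

If both $\lambda$ and $\mu$ have a part $1$, delete it from both and add an isolated point at the end. This preserves the hypotheses, so we may assume that
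\begin{equation}\label{eq:fix}
x=0\quad\text{or}\quad\mu\text{ has no part }1.
\end{equation}
Form as many balanced bins from the parts of $\mu$ as possible. The remaining parts are distinct; call them \emph{solitary}, and let $t$ be their number. As $\mu$ is even, the number of even solitary parts is even. Pair them in increasing order into unbalanced bins, which we call the \emph{even bins}. The $i$-th even bin has size at least $8i-2$.

Since $n\ge t(t+1)/2$ and $n-3c\ge9$, we have
\begin{equation}\label{eq:supply}
\frac{n-2c}{6}\ \ge\ \frac{n+18}{18}\ \ge\ \frac t2-1+\frac{(t-8)(t-9)}{36}\ \ge\ \frac t2-1 .
\end{equation}
Equality throughout forces $\mu=(1,2,\ldots,t)$.

\medskip
\noindent\textbf{Case I: $x>o$.}
Here $4c\le n+7$, and $\mu$ has no part $1$. If $n$ is odd, make one odd solitary part an odd bin, with a part $1$ of $\lambda$ as its seed. Pair the other odd solitary parts into unbalanced bins. Every unbalanced bin has size at least $6$, and only the odd bin can have room $2$.

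Put $(N,x')=(n,x)$ if $n$ is even and $(N,x')=(n-1,x-1)$ if $n$ is odd, and let $r=o+e$. Then $x'\ge o$, $x'\equiv o\pmod2$, and
\[
N\ge4(x'+r)-6,
\]
with equality only if $n\equiv2\pmod4$.

\smallskip
\noindent\emph{Cutting the parts.}
Write each part $\ell_i\ge2$ as $3j_i+\rho_i$ with $\rho_i\in\{0,2,4\}$, and let $J=\sum j_i$. Then $j_i\equiv\ell_i$ and $J\equiv x'\pmod2$, and $3J\ge N-x'-4r\ge3x'-6$. We cut $\ell_i$ into $k_i$ segments of length $3$ and further segments of length $2$, as follows.

If $J\ge x'$, choose $0\le k_i\le j_i$ with $k_i\equiv\ell_i\pmod2$ and $\sum k_i=x'$. This is possible because $o\le x'\le J$. Otherwise $J=x'-2$, every $\rho_i$ equals $4$, and $n\equiv2\pmod4$. In this case take $k_i=j_i$, and form a $[411]$ from two $2$-segments of one part and two parts $1$. Put it in a bin whose size is congruent to $2$ modulo $4$, as the base if that bin is unbalanced.

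In both cases, what is left forms $q=\sum k_i$ copies of $[31]$ and some number $y$ of copies of $[2]$, where
\begin{equation}\label{eq:caseI}
q\ge o,\qquad q\equiv o\pmod 2,\qquad 2y\ge4r-6 .
\end{equation}
The last inequality holds because $N=4x'+2y$ in the first case, and $y=2r-2$ in the second.

Let $g\le\lfloor t/2\rfloor$ be the number of unbalanced bins without a base. Let $\varphi$ be the number of copies of $[4]$ that can be formed. Forming them leaves at most one $2$-segment in each part, so $4(q+\varphi)\ge4q+2y-2r\ge n-2c-2$. As $n-2c>6$, inequality~\eqref{eq:supply} gives $q+\varphi>t/2-1$, and hence $q+\varphi\ge g$.

\smallskip
\noindent\emph{Filling the bins.}
If $q\le g$, use all copies of $[31]$ and $g-q$ copies of $[4]$ as bases, and fill the bins with copies of $[2]$. So assume that $q>g$. Let $h$ be the number of rooms congruent to $2$ modulo $4$. Then $h\equiv y\pmod2$ and $6h-4\le4q+2y$.

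If $y\ge h$, put a $[2]$ in each of these $h$ bins. Give a $[31]$ to each of the $g$ bins as its base, and complete all bins with copies of $[31]$ and pairs of copies of $[2]$. Lemma~\ref{lem:base} applies, since these pieces have size at most $4$.

If $y<h$, we claim that $h-y\le q-o$. Otherwise $h\ge y+q-o+2$ by parity, and then $6h-4\le4q+2y$ gives $2y+q+4\le3o$. This is impossible for $o\le1$, and for $o\ge2$ it contradicts~\eqref{eq:caseI}, by which $2y+q+4\ge5o-2$.

Recutting two $3$-segments of the same part as $4+2$ turns $[31]+[31]$ into $[411]+[2]$. This can be done $\sum\lfloor k_i/2\rfloor=(q-o)/2$ times, and we do it $(h-y)/2$ times. There are now exactly $h$ unused copies of $[2]$ and $[411]$ together, and at least one is a $[2]$. Put one in each of the $h$ bins, with a $[2]$ going to the bin of room $2$ if there is one. Complete all bins with copies of $[31]$. Each unbalanced bin now contains either a $[411]$, or a $[31]$ and no piece of size $6$. So Lemma~\ref{lem:base} applies to it.

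\medskip
\noindent\textbf{Case II: $x\le o$.}
Cut each even part into $2$-segments, and each odd part larger than $1$ into one $3$-segment and further $2$-segments. The number $y$ of $2$-segments satisfies
\begin{equation}\label{eq:twos}
2(y-x)=n-3c+3e .
\end{equation}
Thus $y\ge x+5$, and $y\ge x+6$ if $e\ge1$. Form $x$ copies of $[31]$. This leaves $z=o-x$ segments of length $3$. A part $1$ of $\mu$ can \emph{absorb} one of them: we recut it as $1+2$, use the $1$ as an anchored point, and gain a $2$-segment.

\smallskip
\noindent\emph{Step 1: Odd solitary parts.}
Let $u$ be their number, so that $u\equiv n\equiv z\pmod2$. Give a $3$-segment to each of the $\min(u,z)$ smallest ones. A part $1$ absorbs its segment, and any other part becomes an odd bin with seed $[3]$. Pair the remaining odd solitary parts into unbalanced bins. The remaining $3$-segments form $d=\max(z-u,0)/2$ copies of $[33]$. Note that if $d>0$, then every unbalanced bin is an even bin.

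Let $g$ be the number of unbalanced bins, and let $\varphi$ be the number of copies of $[4]$ that can be formed from the original $2$-segments. Then
\[
x+d+\varphi-g=\frac{x+o}{2}+\varphi-\frac t2 .
\]
A part $\ell$ of $\lambda$ contributes $\lfloor\ell/4\rfloor$ to $(x+o)/2+\varphi$ if it is even, $\frac12+\lfloor(\ell-3)/4\rfloor$ if it is odd and larger than $1$, and $\frac12$ if it equals $1$. This is at least $(\ell-2)/6$, with equality only for $\ell\in\{2,5\}$. By~\eqref{eq:supply}, the integer $x+d+\varphi-g$ is nonnegative, except that it may equal $-1$ when all parts of $\lambda$ are $2$ or $5$ and $\mu=(1,\ldots,t)$. In that case $\lambda$ has a part $5$, since $n>3c$, and the part $1$ of $\mu$ has turned one such part into $1+2+2$. This supplies one more $[4]$. So at least $g-x-d$ copies of $[4]$ can always be formed.

\smallskip
\noindent\emph{Step 2: Bases.}
Suppose that $x+d<g$. Give the unbalanced bins $x$ bases $[31]$, $d$ bases $[33]+[2]$ and $g-x-d$ bases $[4]$, with a $[4]$ going to the smallest bin. These fit, since if $d>0$ the other bins have size at least $14$. Only $2$-segments are left, and we are done.

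From now on, $x+d\ge g$. Give the base $[31]+[2]$ to the $\min(x,g)$ smallest unbalanced bins; it fits by~\eqref{eq:fix}. Give the base $[33]+[2]$ to the others, which are even bins. The latter base does not fit in the bin $(2,4)$. If this bin is among them, we realize it by $H$ instead, using one $[33]$ and two copies of $[2]$, and we are left with an unused leg.

If $H$ is used, we need a bin with room at least $4$. This is provided by a second even bin, by a balanced bin other than $(1,1)$, or by an odd bin of size at least $7$. If none of these exists, then the parts of $\mu$ larger than $1$ are $2$, $4$, and possibly one $3$ and one $5$, and we finish directly as follows. Here $x=0$ and $z\ge u+2$. Return to the initial cutting, and cut a $4$-segment out of some part of length at least $4$. This destroys at most one $3$-segment and two $2$-segments. Realize $(2,4)$ by $[4]+[2]$, the part $3$ by $[3]$, and the part $5$ by $[3]+[2]$. Cut the rest of $\lambda$ into anchored points. Thus we may assume that the required bin exists.

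Next, go through the even bins with base $[33]+[2]$, omitting the first two even bins. Each of them has size at least $22$. Add two more copies of $[33]$ to each, for as long as copies remain. A bin that receives two returns its $[2]$ and has the base $[33]+[33]+[33]$. A bin that receives only one uses it as a piece.

\smallskip
\noindent\emph{Step 3: Fixed points.}
For as long as copies of $[33]$ and bins $(1,1)$ remain, let such a bin absorb the two $3$-segments of a $[33]$, and remove the bin.

\smallskip
\noindent\emph{Step 4: Filling the bins.}
If no $[31]$ or $[33]$ is left, put the leg of $H$, if any, in the bin provided for it, and fill the bins with copies of $[2]$. So assume that some $[31]$ or $[33]$ is left. Then no bin $(1,1)$ remains, by~\eqref{eq:fix} and Step~3. Also, every even bin after the second has one of the bases $[31]+[2]$ and $[33]+[33]+[33]$, because a base $[33]+[2]$ is assigned only when all copies of $[31]$ are used up. Fill every room of size $2$ with a $[2]$.

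Consider the number of unused copies of $[2]$ minus the number of unused copies of $[31]$. It was initially $y-x$. Absorption only increases it, and a base $[31]+[2]$ does not change it. It has decreased:
\begin{itemize}
\item by at most $2$ because of the first even bin, through $H$, or through a base $[33]+[2]$ and a room of size $2$;
\item by at most $1$ because of the second even bin, whose room is at least $6$;
\item not at all because of the later even bins, whose rooms are at least $4$;
\item by at most $1$ because of the odd solitary parts, since these leave a room of size $2$ only in the odd bin $(5)$ or the unbalanced bin $(3,5)$.
\end{itemize}
Hence the difference is now at least $y-x-4\ge1$. So the unused copies of $[2]$ are at least as many as the unused pieces of size $4$, including the leg of $H$. All bases have width at least $3$. Lemma~\ref{lem:pack}(2) completes the construction, unless every room is $0$ or $4$ and the number of unused copies of $[33]$ is odd.

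\smallskip
\noindent\emph{Step 5: The last $[33]$.}
In this remaining case, the number $y_1\ge y-x-4$ of unused copies of $[2]$ is odd as well. By Lemma~\ref{lem:pack}(1), it is enough to make the number of unused copies of $[33]$ even while keeping all rooms divisible by $4$.

If $\lambda$ has an odd part of length at least $5$, rejoin its $3$-segment with one of its $2$-segments. Then one $[33]$ and one $[2]$ are replaced by the two legs of $V$. If $\lambda$ has a part $2$, replace one $[33]$ and one $[2]$ by the two legs of $U$, whose unanchored block represents that part. If $\lambda$ has an even part of length at least $6$, then $y_1\ge2$ by~\eqref{eq:twos}, so $y_1\ge3$. Recut three $2$-segments of this part into a new $[33]$.

We are left with the case that all parts of $\lambda$ are $1$, $3$ or $4$. Then $e\ge n-3c\ge9$, so $y_1\ge14$ by~\eqref{eq:twos}. As $y=2e$ is even and $y_1$ is odd, some $2$-segment has been created or used. So one of the following holds.
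\begin{itemize}
\item \emph{A part $3$ was absorbed.} Restore it, and cut a part $4$ as $1+3$ instead. This turns three copies of $[2]$ into a new $[33]$.
\item \emph{There is an odd bin $(5)$.} Empty it, and form $K$ from its seed and one $[33]$. This realizes the part $5$ of $\mu$ and leaves a leg.
\item \emph{There is an unbalanced bin.} Since all rooms are at most $4$, there is no second even bin, and this bin has size at most $12$. Empty it, dismantling $H$ if it was used. It can be filled completely by one $[4]$ and copies of $[2]$. It can also be filled completely by one $[33]$ and copies of $[2]$, using $H$ if it is $(2,4)$. Either way takes at most six $2$-segments, and one of the two leaves an even number of copies of $[33]$.
\end{itemize}
This completes the proof.
\end{proof}

\subsection{Split classes}

\begin{prop}\label{prop:signs}
Let $n\ge54$, let $\lambda$ be a partition of $n$ into distinct odd parts, and let $\mu\ne(1^n)$ be an even partition of $n$. Then there are templates of both signs with blocks of type $\lambda$ and faces of type $\mu$.
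\end{prop}

\begin{proof}
We have $c\le\sqrt n$, and hence $n-3c\ge32$. The largest part of $\lambda$ is at least $15$, since $1+3+\dots+13<54$. Also $x\le1\le o$.

It suffices to find a construction that uses $[4]$ as a base or as part of one, or uses $D$ as a piece, or uses $W$ or $T$ without splicing it. Indeed, by Lemma~\ref{lem:switch} we can then change the anchors of this one template and repeat the same splices and the corresponding merges. This preserves both types and reverses the sign.

Suppose first that all parts of $\mu$ are $1$ or $2$, apart from at most one each of $3$, $5$ and $7$. If $\mu$ contains $2^6$, realize these parts by $T$. Otherwise $\mu$ has at least $31$ parts $1$, and so it contains $(2,2,1,1)$ or $(1,m)$ with $m\in\{3,5,7\}$. Realize the former by $W$, and the latter by the base $[4]$ and copies of $[2]$. This uses at most $12$ points, all in anchored blocks. Shorten the largest part of $\lambda$ by this number, which leaves it of length at least $3$. Proposition~\ref{prop:main} applies to what remains of $\lambda$ and $\mu$, and Lemma~\ref{lem:merge} restores the largest part.

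For all other $\mu$, we follow Case~II of the proof of Proposition~\ref{prop:main}, where now $y-x\ge16$ by~\eqref{eq:twos}. After Step~1, either $g\ge1$ or some bin has room at least $6$. If $x+d<g$, the construction already uses a base $[4]$. Otherwise we make one change.
\begin{itemize}
\item If $g\ge1$, give the smallest unbalanced bin the base $[4]+[2]+[2]$, or fill it with $[4]+[2]$ if it is $(2,4)$. Take the $[4]$ from the largest part. Treat the other unbalanced bins as before; $H$ is not needed.
\item If $g=0$, recut three $2$-segments of the largest part into a new $[33]$, and put it as a piece in a bin with room at least $6$.
\end{itemize}
The change costs at most five more $2$-segments, including one for a possible new room of size $2$. So the difference in Step~4 is still at least $16-9\ge1$. The largest part has at least six $2$-segments, of which at most three were recut. Hence, if Step~5 is reached, its first alternative is available.
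\end{proof}

\begin{prop}\label{prop:split}
If $n\ge54$ and $C$ is a class of $A_n$ whose type has distinct odd parts, then $A_n\setminus\{1\}\subseteq C^2$.
\end{prop}

\begin{proof}
Let $C'$ be the other class of the same type, and let $1\ne\tau\in A_n$. Proposition~\ref{prop:signs} gives two factorizations $\tau=\alpha\beta^{-1}$ with $\alpha,\beta\in C\cup C'$, one in which $\alpha$ and $\beta$ are conjugate in $A_n$ and one in which they are not. Inversion permutes the set $\{C,C'\}$, so
\begin{equation}\label{eq:both}
\tau\in C^2\cup C'^2\qquad\text{and}\qquad\tau\in CC'.
\end{equation}

Convolution with the $S_n$-invariant function $1_C+1_{C'}$ multiplies the two characters of Theorem~\ref{thm:frob} by the same scalar. Therefore
\[
1_C*1_C-1_{C'}*1_{C'}=(1_C-1_{C'})*(1_C+1_{C'})
\]
is a multiple of $1_C-1_{C'}$. So $C^2$ and $C'^2$ agree outside $C\cup C'$, and by~\eqref{eq:both} it only remains to show that $C\cup C'=C^{-1}\cup C'^{-1}$ lies in $C^2$.

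By~\eqref{eq:both}, $1\in CC'C'$. Conjugating by an odd permutation gives $1\in C'CC$, that is, $C'^{-1}\subseteq C^2$. Next, the product of $(123)(567)\cdots$ and $(345)(789)\cdots$, each continued as far as possible within $\{1,\ldots,2k+1\}$, is a $(2k+1)$-cycle, since each factor of the second permutation unites three cycles. Hence any $\sigma\in C$ can be written as $vw$ with $v^3=w^3=1$. Then $w$ is even, and
\[
1=(\sigma w^{-1})^3=\sigma\,(w^{-1}\sigma w)\,(w^{-2}\sigma w^2).
\]
Thus $C^{-1}\subseteq C^2$.
\end{proof}

Now we can prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:der}]
Let $\lambda$ be the type of $\sigma$. In Theorem~\ref{thm:main} we have $4c\le n+7$, so $n-3c\ge(n-21)/4>8$. In Theorem~\ref{thm:der} we have $n-3c\ge9$ and $x=0$. In both cases Proposition~\ref{prop:main} applies to every even $\mu$. As $\sigma^{S_n}$ is closed under inversion and conjugation, $(\sigma^{S_n})^2=A_n$. If $\sigma\in A_n$, then either $\sigma^{A_n}=\sigma^{S_n}$ or Proposition~\ref{prop:split} applies.
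\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Let the elements of $C$ have $m_i$ cycles of length $i$ and $c$ cycles in total. Their centralizers in $S_n$ have order $Z=\prod_i i^{m_i}m_i!$. If $|C|\ge|A_n|^{1-\epsilon}$, then
\begin{equation}\label{eq:Z}
Z\le2|A_n|^{\epsilon}\le2n^{\epsilon n}.
\end{equation}
On the other hand, for every positive integer $L$, the number $m=m_1+\dots+m_L$ is at least $c-n/(L+1)$, and the multinomial theorem gives
\begin{equation}\label{eq:Zlower}
Z\ge m!/L^m\ge\big(m/(\mathrm{e}L)\big)^m .
\end{equation}

(1) Choose $L$ with $\epsilon<\frac14-\frac1{L+1}$. For large $n$, the bounds~\eqref{eq:Z} and~\eqref{eq:Zlower} force $c\le n/4$, and Theorem~\ref{thm:main} applies.

(2) Let $\ell$ be odd, with $\lfloor3n/4\rfloor-2\le\ell<\lfloor3n/4\rfloor$, and let $C$ be the class of $\ell$-cycles. By Stirling's formula, $Z=\ell\,(n-\ell)!\le n^{O(1)}4^{-n/4}|A_n|^{1/4}$. So $|C|=n!/Z>|A_n|^{3/4}$ for large $n$. Since $1\in C^2$, Theorem~\ref{thm:bertram} shows that $C^2$ misses a non-identity element.

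(3) Let $n\ge54$. By Theorem~\ref{thm:main}, it suffices to show that $c\ge n/4+2$ contradicts~\eqref{eq:Z}. For $n\le5000<2^{12.5}$, we have $Z\ge2^{c-1}\ge2\cdot2^{n/4}>2n^{n/50}$. For $n>5000$, apply~\eqref{eq:Zlower} with $L=7$. Then $m\ge n/8$ and $Z\ge(n/153)^{n/8}\ge n^{n/20}>2n^{n/50}$.

For $5\le n\le53$, no class is large enough to satisfy the hypothesis. Indeed, every permutation has $Z\ge n-1$, so it is enough to check that $f(n)=((n-1)/2)^{50}/n!$ exceeds $1$. The ratio $f(n+1)/f(n)$ is decreasing, so the minimum of $f$ on this range is at an endpoint. Finally, $f(5)=2^{50}/120>1$ and $f(53)=26^{50}/53!>1$, as $53!<10^{70}<26^{50}$.
\end{proof}

\end{document}
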